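\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tm}{T_{\max}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{Pointwise estimates for planar chemotaxis systems in flows of bounded kinetic energy and global regularity for a Keller--Segel--Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
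\noindent
We study the Keller--Segel--Euler system with signal production,
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\na n&=&\Delta n-\chi\na\cdot(n\na c)+f(n),\\[1mm]
c_t+u\cdot\na c&=&\Delta c-c+n,\\[1mm]
u_t+(u\cdot\na)u&=&\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{array}\right.
\]
in a smoothly bounded planar domain. For every $\chi\in\R$ and every logistic source $f$, and even for degradation of order $n^2/\ln n$ with an arbitrarily small coefficient, regular initial data of any size are shown to generate a unique global classical solution.

The main step is an $L^\infty$ bound for $n$ which involves the flow only through its kinetic energy. We prove such a bound also for the chemotaxis-consumption system without any damping. When that system is coupled to the Euler equations, blow-up therefore requires unbounded kinetic energy, and we exclude it whenever $|\chi|\,\|c_0\|_{L^\infty}<\sqrt2\,\pi$.
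\end{abstract}

\section{Introduction}

{\bf Chemotaxis in a flow of bounded kinetic energy.}\quad
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary and let $\chi\in\R$. We begin with the problem
\begin{equation}\label{ks}
\left\{\begin{array}{ll}
n_t+u\cdot\na n=\Delta n-\chi\na\cdot(n\na c)+f(n),\qquad & x\in\Om,\ t\in(0,T),\\[1mm]
c_t+u\cdot\na c=\Delta c+g(n,c), & x\in\Om,\ t\in(0,T),\\[1mm]
\partial_\nu n=\partial_\nu c=0, & x\in\pO,\ t\in(0,T),\\[1mm]
n(x,0)=n_0(x),\quad c(x,0)=c_0(x), & x\in\Om,
\end{array}\right.
\end{equation}
for a cell density $n$ and a signal concentration $c$, both carried by a given flow
\begin{equation}\label{u}
u\in C^1(\bom\times(0,T);\R^2)\quad\text{with}\quad \na\cdot u=0\ \text{in }\Om\quad\text{and}\quad u\cdot\nu=0\ \text{on }\pO .
\end{equation}
We consider two kinds of kinetics. In the first, the signal is produced and the population is damped:
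\begin{equation}\tag{P}\label{P}
\begin{gathered}
g(n,c)=n-c,\qquad f\in C^1([0,\infty)),\qquad f(0)\ge0,\\
f(s)\le r-\frac{\mu s^2}{\ln(s+\e)}\quad\text{for all $s\ge0$, with some $r>0$ and $\mu>0$.}
\end{gathered}
\end{equation}
This includes all logistic sources $f(s)=as-bs^2$ with $a\in\R$ and $b>0$. In the second, the signal is consumed and there is no damping:
\begin{equation}\tag{C}\label{C}
g(n,c)=-nc,\qquad f\equiv0 .
\end{equation}

The usual regularity theory for \eqref{ks} follows the evolution of $\io|\na c|^2$ or of a weighted variant (\cite{Win12}, \cite{CKL}, \cite{TW}). The transport term then calls for a bound on $\int_0^T\io|\na u|^2$, which is supplied by viscosity. The kinetic energy is much harder to use. The norm of $u$ in $L^\infty((0,T);L^2)$ is invariant under the natural scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, and it does not become small on short time intervals. For a single drift-diffusion equation, solenoidal drifts of this critical size are known to be compatible with H\"older estimates (\cite{FV}, \cite{SSSZ}). These estimates, however, give no pointwise control of the taxis velocity $\chi\na c$.

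Our first result says that the kinetic energy nevertheless suffices, however large it is.

\begin{theo}\label{T1}
Assume \eqref{P} or \eqref{C}, let $T>0$ and $N>0$, and let $n_0\in C^0(\bom)$ and $c_0\in W^{1,\infty}(\Om)$ be nonnegative. Then there is $C=C(\Om,\chi,f,n_0,c_0,T,N)>0$ with the following property. If $u$ satisfies \eqref{u} and
\begin{equation}\label{N}
\|u(\cdot,t)\|_{L^2(\Om)}\le N\qquad\text{for all }t\in(0,T),
\end{equation}
and if $n,c\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T))$ are nonnegative and solve \eqref{ks}, then
\[
\|n(\cdot,t)\|_{L^\infty(\Om)}\le C\qquad\text{for all }t\in(0,T).
\]
\end{theo}

The proof in Section~\ref{S2} starts from the fundamental solution of the drift-diffusion operator, which we estimate by the method of Nash \cite{Nash}. With its help we show that if $n$ reaches a large value $K$, then $n>K/2$ on a space-time set whose measure is at least of order $K^{-2}$ (Lemma~\ref{Lplateau}). Under \eqref{P}, the damping does not permit this at all levels $K$. Under \eqref{C}, it contradicts a uniform integrability property of $n$ which we derive by duality (Lemma~\ref{Lui}). The times at which $n$ first attains a given level also underlie the recent blow-up analysis by Ahn, Kang and Lee \cite{AKL} of consumption systems in viscous fluids. There the flow disappears after rescaling, which \eqref{N} does not ensure.

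\bigskip\noindent
{\bf Application: Chemotaxis in an inviscid fluid.}\quad
We now let the cells drive an ideal fluid through buoyancy and consider
\begin{equation}\label{kse}
\left\{\begin{array}{ll}
n_t+u\cdot\na n=\Delta n-\chi\na\cdot(n\na c)+f(n),\qquad & x\in\Om,\ t>0,\\[1mm]
c_t+u\cdot\na c=\Delta c+g(n,c), & x\in\Om,\ t>0,\\[1mm]
u_t+(u\cdot\na)u=\na P+n\na\Phi,\qquad\na\cdot u=0, & x\in\Om,\ t>0,\\[1mm]
\partial_\nu n=\partial_\nu c=0,\quad u\cdot\nu=0, & x\in\pO,\ t>0,\\[1mm]
(n,c,u)(x,0)=(n_0,c_0,u_0)(x), & x\in\Om .
\end{array}\right.
\end{equation}
We assume that for some $\vartheta\in(0,1)$,
\begin{equation}\label{init}
\left\{\begin{array}{l}
\Phi\in C^{2+\vartheta}(\bom),\\[1mm]
n_0,c_0\in C^{2+\vartheta}(\bom)\text{ are nonnegative with $\partial_\nu n_0=\partial_\nu c_0=0$ on $\pO$},\\[1mm]
u_0\in C^{1+\vartheta}(\bom;\R^2)\text{ satisfies $\na\cdot u_0=0$ in $\Om$ and $u_0\cdot\nu=0$ on $\pO$}.
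\end{array}\right.
\end{equation}

Signal production, quadratic degradation and fluid transport occur together in models of broadcast spawning (\cite{KR}). Some damping is indispensable here, since for $f\equiv0$ solutions can blow up even in a fluid at rest (\cite{HV}). Without a fluid, every logistic source prevents blow-up in planar domains (\cite{OTYM}). Xiang \cite{Xiang} extended this to sub-logistic sources; at the order $n^2/\ln n$ his result requires a relation between $\chi$, the mass and the damping coefficient. In viscous fluids, global weak solutions were found by Espejo and Suzuki \cite{ES} for the Stokes coupling, and global bounded classical solutions by Tao and Winkler \cite{TW} for the Navier--Stokes coupling. The sub-logistic version of the latter system is treated in \cite{DX}.

Without viscosity, estimates for $\na u$ have to come from the vorticity equation, whose source contains $\na n$. The standard estimate for $\na n$ in turn depends superlinearly on $\na u$, so that the argument does not close. For Keller--Segel--Euler systems with signal production we know of global existence results only under smallness assumptions; see the account of the work of Cao and Kang in \cite{Cobb}. Under \eqref{P}, however, $\int_0^T\|n(\cdot,t)\|_{L^2(\Om)}dt$ admits a bound which does not depend on the flow at all (Lemma~\ref{LP}). This controls the kinetic energy, and Theorem~\ref{T1} then solves the large-data problem.

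\begin{theo}\label{T2}
Let $\chi\in\R$, and assume \eqref{P} and \eqref{init}. Then \eqref{kse} has a global classical solution with
\begin{equation}\label{reg}
n,c\in C^{2,1}(\bom\times[0,\infty)),\qquad u\in C^1(\bom\times[0,\infty);\R^2),\qquad P\in C^{1,0}(\bom\times[0,\infty))
\end{equation}
and $n,c\ge0$. It is unique in this class, up to the addition of a function of $t$ to $P$.
\end{theo}

Under \eqref{C}, problem \eqref{kse} is the inviscid form of the model of Tuval et al.\ \cite{Tuval} for swimming aerobic bacteria. Large data are admissible in the presence of viscosity (\cite{Win12}, \cite{AKL}), and also when suitable fractional viscosity is combined with logistic damping (\cite{NZ}). For the Euler coupling in $\R^2$, Na \cite{Na} obtained global smooth solutions when $\|c_0\|_{L^\infty}$ is sufficiently small. Bounded domains with a Robin condition for the oxygen are studied in \cite{Hou}, and data of critical regularity in \cite{Cobb}. We reduce the regularity question to a bound for the kinetic energy, and verify this bound in an explicit range.

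\begin{theo}\label{T3}
Let $\chi\in\R$, and assume \eqref{C} and \eqref{init}. Then \eqref{kse} has a unique maximal classical solution, which has the regularity in \eqref{reg} on an interval $[0,\tm)$.
\begin{itemize}
\item[(i)] If $\tm<\infty$, then $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^2(\Om)}=\infty$.
\item[(ii)] We have $\tm=\infty$ whenever
\begin{equation}\label{thr}
|\chi|\,\|c_0\|_{L^\infty(\Om)}<\sqrt2\,\pi .
\end{equation}
\end{itemize}
\end{theo}

Condition \eqref{thr} involves neither $\Om$ nor $\Phi$, $n_0$ or $u_0$. We do not decide whether blow-up can occur when it fails, and none of our bounds is claimed to be uniform as $T\to\infty$. On the other hand, the bounds for $n$ make no use of the vorticity, so they are not affected by boundary layers.

\begin{cor}\label{cor}
Assume \eqref{init} and either \eqref{P}, or \eqref{C} and \eqref{thr}. For $\eps>0$, modify \eqref{kse} by adding $\eps\Delta u$ to the right-hand side of the third equation and requiring $u=0$ on $\pO$. Then for each $T>0$ there is $C>0$, independent of $\eps$, such that $n\le C$ in $\Om\times(0,T)$ for every classical solution with $n$ and $c$ as in Theorem~\ref{T1} and $u\in C^0([0,T);L^2(\Om;\R^2))\cap C^{2,1}(\bom\times(0,T);\R^2)$.
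\end{cor}

\section{Bounds for \eqref{ks} in terms of the kinetic energy. Proof of Theorem~\ref{T1}}\label{S2}

In this section $u$, $n$ and $c$ are as in Theorem~\ref{T1}, and all constants depend only on the quantities listed there unless further dependencies are indicated. The letter $C$ denotes constants which may change from line to line. We write $\|\cdot\|_q$ for the norm in $L^q(\Om)$ and abbreviate
\[
\cL w:=w_t+u\cdot\na w-\Delta w .
\]
For the Neumann heat semigroup we use the standard gradient estimates and a consequence of the Gaussian bound for its kernel: for $t\in(0,T]$ and $x\in\bom$,
\begin{equation}\label{heat}
\|\na \e^{t\Delta}\phi\|_\infty\le C\min\big\{\|\phi\|_{W^{1,\infty}(\Om)},\,t^{-\frac12}\|\phi\|_\infty\big\},
\qquad \big(\e^{t\Delta}|\cdot-x|\big)(x)\le C\sqrt t .
\end{equation}
We put $r:=0$ in case \eqref{C}. In both cases $f\le r$, and integrating the first equation in \eqref{ks} gives
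\begin{equation}\label{mass}
\io n(\cdot,t)+\int_0^t\io\big(r-f(n)\big)\le m:=\io n_0+r|\Om|T\qquad\text{for all }t\in(0,T).
\end{equation}

The first three lemmas adapt Nash's proof of H\"older continuity \cite{Nash}. Interior estimates of this kind can be found in \cite{FV} and \cite{SSSZ}; we give direct proofs which apply up to the boundary.

\begin{lem}\label{Lker}
There is $A\ge1$ such that for all $x\in\bom$ and $t\in(0,T)$ one can find a positive function $\vp=\vp^{x,t}\in C^{2,1}(\bom\times(0,t))$ with the following properties. For all $\sg\in(0,t)$,
\begin{equation}\label{k1}
\io\vp(\cdot,\sg)=1,\qquad \vp(\cdot,\sg)\le\frac A\sg,\qquad \io|y-x|\,\vp(y,\sg)\,dy\le A\sqrt\sg
\end{equation}
and
\begin{equation}\label{k2}
\int_{\sg/2}^{\sg}\io\frac{|\na\vp|^2}{\vp}\le A .
\end{equation}
Moreover, if $w\in C^0(\bom\times[t-\sg,t])\cap C^{2,1}(\bom\times(t-\sg,t])$ satisfies $\partial_\nu w=0$ and $\cL w$ is bounded, then
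\begin{equation}\label{rep}
w(x,t)=\io w(\cdot,t-\sg)\vp(\cdot,\sg)+\int_0^\sg\io(\cL w)(\cdot,t-s)\vp(\cdot,s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Choose probability densities $\vp_{0j}\in C_0^\infty(\Om)$ supported in $B_{1/j}(x)$, and let $\vp_j$ solve
\begin{equation}\label{adj}
\partial_\sg\vp_j=\Delta\vp_j+u(\cdot,t-\sg)\cdot\na\vp_j,\qquad\partial_\nu\vp_j=0,\qquad\vp_j(\cdot,0)=\vp_{0j}.
\end{equation}
For any solenoidal tangential drift, an evolution of this form preserves integrals, does not increase $L^1$ norms, and satisfies $\frac{d}{d\sg}\|\phi\|_2^2=-2\|\na\phi\|_2^2$ along each solution $\phi$. By Nash's inequality $\|\phi\|_2^2\le C\|\na\phi\|_2\|\phi\|_1+C\|\phi\|_1^2$, the evolution over a time span $\sg\le T$ therefore maps $L^1$ into $L^2$ with norm at most $C\sg^{-1/2}$. Its adjoint is of the same form, so the same bound holds from $L^2$ into $L^\infty$. Hence $\vp_j(\cdot,\sg)\le C/\sg$.

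Next fix $\sg$ and put $\xi(\cdot,s):=\e^{(\sg-s)\Delta}|\cdot-x|$. By \eqref{heat} and \eqref{N},
\[
\frac d{ds}\io\xi\vp_j=-\io\vp_j\,u\cdot\na\xi\le CN\|\vp_j(\cdot,s)\|_2\le Cs^{-\frac12}\qquad\text{for }s\in(0,\sg),
\]
and thus
\[
\limsup_{j\to\infty}\io|y-x|\vp_j(y,\sg)\,dy\le\xi(x,0)+C\sqrt\sg\le C\sqrt\sg .
\]
By parabolic Schauder theory (\cite{LSU}), a subsequence of $(\vp_j)$ converges in $C^{2,1}_{loc}(\bom\times(0,t))$. The limit $\vp$ satisfies \eqref{k1} as well as the equation and boundary condition in \eqref{adj}, and it is positive by the strong maximum principle. Integration by parts gives
\[
\frac d{ds}\io w(\cdot,t-s)\vp(\cdot,s)=-\io(\cL w)(\cdot,t-s)\vp(\cdot,s).
\]
As $\vp(\cdot,s)$ concentrates at $x$ for $s\searrow0$ by \eqref{k1}, this proves \eqref{rep}.

Finally, $H:=\io\vp\ln\vp$ satisfies $H'=-\io|\na\vp|^2/\vp$ and $H(\sg/2)\le\ln(C/\sg)$. The function $\Gamma(y):=(2\pi\sg)^{-1}\e^{-|y-x|/\sqrt\sg}$ has $\io\Gamma\le1$, so that $\io\vp\ln(\Gamma/\vp)\le0$ by Jensen's inequality. Together with the moment bound this yields $-H(\sg)\le\ln(2\pi\sg)+C$. Hence $H(\sg/2)-H(\sg)\le C$, which is \eqref{k2} after enlarging $A$.
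\end{proof}

Kernels with nearby poles have a definite overlap. In two dimensions this follows quickly from a logarithmic estimate in the manner of Moser \cite{Moser}.

\begin{lem}\label{Lover}
There are $\eta\in(0,1)$ and $\rho_0\in(0,1]$ such that whenever $\rho\in(0,\rho_0]$, $t\in(\rho^2,T)$ and $x,y\in\bom$ with $|x-y|\le\rho$,
\begin{equation}\label{over}
\io\big(\vp^{x,t}(\cdot,\rho^2)-\vp^{y,t}(\cdot,\rho^2)\big)_+\le1-\eta .
\end{equation}
\end{lem}

\begin{proof}
Write $\Om_R:=\Om\cap B_R(x)$. Since $\pO$ is smooth, there is $R_0\in(0,1]$ such that the Poincar\'e inequality
\begin{equation}\label{poi}
\int_{\Om_R}\int_{\Om_R}|v(z)-v(z')|^2\,dz\,dz'\le CR^4\int_{\Om_{2R}}|\na v|^2
\end{equation}
holds for all $x\in\bom$, $R\le R_0$ and $v\in W^{1,2}(\Om)$. We take $\rho_0:=R_0/(4A+1)$ and $R:=(4A+1)\rho$.

Suppose that \eqref{over} fails for some $\eta\le\frac18$. Then some $w_*\in C^0(\bom;[0,1])$ satisfies $\io w_*\,(\vp^{x,t}-\vp^{y,t})(\cdot,\rho^2)>1-\eta$. Let $w$ solve $\cL w=0$ and $\partial_\nu w=0$ with $w(\cdot,t-\rho^2)=w_*$. Then $0\le w\le1$, and \eqref{rep} gives $w(y,t)<\eta$ and $1-w(x,t)<\eta$. For $\sg\in[\rho^2/2,\rho^2)$, a second application of \eqref{rep} shows that
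\[
\io w(\cdot,t-\sg)\vp^{y,t}(\cdot,\sg)<\eta\qquad\text{and}\qquad\io\big(1-w(\cdot,t-\sg)\big)\vp^{x,t}(\cdot,\sg)<\eta .
\]
Consider the sets
\[
E_1:=\Om_R\cap\{w(\cdot,t-\sg)\le4\eta\}\qquad\text{and}\qquad E_2:=\Om_R\cap\{w(\cdot,t-\sg)\ge\tfrac12\}.
\]
By \eqref{k1}, both kernels have mass at most $\frac14$ outside $\Om_R$. Markov's inequality thus gives $\int_{E_1}\vp^{y,t}(\cdot,\sg)\ge\frac12$ and $\int_{E_2}\vp^{x,t}(\cdot,\sg)\ge\frac12$, whence $|E_1|,|E_2|\ge\rho^2/(4A)$.

The function $v:=\ln\frac{1+\eta}{w+\eta}$ takes values in $[0,\ell]$, where $\ell:=\ln\frac{1+\eta}{\eta}$. We have $v\ge\ell-\ln5$ on $E_1$ and $v\le\ln2$ on $E_2$, so that by \eqref{poi},
\begin{equation}\label{o1}
(\ell-\ln10)_+^2\le C\int_{\Om_{2R}}|\na v(\cdot,t-\sg)|^2\qquad\text{for all }\sg\in[\rho^2/2,\rho^2).
\end{equation}
Choose $\zeta\in C_0^\infty(B_{3R}(x);[0,1])$ with $\zeta=1$ in $B_{2R}(x)$ and $|\na\zeta|\le2/R$. Since $\cL v=-|\na v|^2$ and $\|\na\zeta\|_2\le C$,
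\[
\ddt\io\zeta^2v+\io\zeta^2|\na v|^2=-2\io\zeta\na\zeta\cdot\na v+2\io\zeta v\,u\cdot\na\zeta
\le\frac12\io\zeta^2|\na v|^2+C+CN\ell .
\]
We integrate over $(t-\rho^2,t-\rho^2/2)$ and use $0\le\io\zeta^2v\le C\rho^2\ell$. With \eqref{o1} this gives $(\ell-\ln10)_+^2\le C(1+\ell)$, where $C$ does not depend on $\eta$. For sufficiently small $\eta$ this is false.
\end{proof}

It follows that as long as $n\le K$, the signal is H\"older continuous on the length scale $K^{-1/2}$.

\begin{lem}\label{Lhol}
There are $\al\in(0,\frac12]$ and $C>0$ with the following property. If $K\ge1$, $t_1\in(0,T)$ and $n\le K$ in $\Om\times(0,t_1)$, then for all $x,y\in\bom$ and $0<\sg<t\le t_1$,
\begin{equation}\label{hol}
|c(x,t)-c(y,t-\sg)|\le CK^{\frac\al2}\big(|x-y|^\al+\sg^{\frac\al2}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $d$ be the geodesic distance in $\bom$, and fix $C_1$ with $|x-y|\le d(x,y)\le C_1|x-y|$. With $\eta$ from Lemma~\ref{Lover}, put $\Lambda:=2(2C_1A+1)/\eta$ and choose $\al\in(0,\frac12]$ such that $\theta:=(1-\frac\eta2)\Lambda^\al<1$.

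In case \eqref{P} we have $\io c\le\io c_0+mT$ and $c\le\max\{\|c_0\|_\infty,K\}$ up to time $t_1$, while in case \eqref{C} we have $c\le\|c_0\|_\infty$. In both cases, therefore,
\begin{equation}\label{g}
\|g(n,c)\|_1\le C\qquad\text{and}\qquad\|g(n,c)\|_\infty\le CK\qquad\text{on }(0,t_1].
\end{equation}
By \eqref{rep} and \eqref{k1},
\begin{equation}\label{h1}
\Big|c(x,t)-\io c(\cdot,t-\sg)\vp^{x,t}(\cdot,\sg)\Big|\le C\int_0^\sg\min\Big\{K,\frac1s\Big\}ds\le C(K\sg)^{\frac\al2}.
\end{equation}
Letting $\sg\nearrow t$ and using the Lipschitz continuity of $c_0$, we find in particular that
\begin{equation}\label{h2}
\|c(\cdot,t)-c_0\|_\infty\le C(Kt)^{\frac\al2}\qquad\text{for all }t\in[0,t_1].
\end{equation}
Define
\[
\omega(\rho):=\sup\big\{|c(x,t)-c(y,t)|\ :\ t\in[0,t_1],\ d(x,y)\le\rho\big\}.
\]
Then $\omega\le CK^{\al/2}$ by \eqref{h2}. We claim that
\begin{equation}\label{h3}
\omega(\rho)\le\Big(1-\frac\eta2\Big)\omega(\Lambda\rho)+CK^{\frac\al2}\rho^\al\qquad\text{for all }\rho\in(0,\rho_0].
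\end{equation}
Times $t\le\rho^2$ are covered by \eqref{h2}. For $t>\rho^2$ and $d(x,y)\le\rho$, let $\psi_\pm$ be the positive and negative parts of $(\vp^{x,t}-\vp^{y,t})(\cdot,\rho^2)$. They have the same integral $\kappa$, and $\kappa\le1-\eta$. Subdividing a shortest path shows that $\tilde c:=c(\cdot,t-\rho^2)$ satisfies
\[
|\tilde c(z)-\tilde c(z')|\le\omega(\Lambda\rho)\Big(1+\frac{d(z,x)+\rho+d(y,z')}{\Lambda\rho}\Big)\qquad\text{for all }z,z'\in\bom .
\]
Since $\psi_+\le\vp^{x,t}(\cdot,\rho^2)$ and $\psi_-\le\vp^{y,t}(\cdot,\rho^2)$, for $\kappa>0$ we obtain from \eqref{k1} that
\begin{align*}
\Big|\io\tilde c\,(\psi_+-\psi_-)\Big|
&=\frac1\kappa\Big|\io\io\big(\tilde c(z)-\tilde c(z')\big)\psi_+(z)\psi_-(z')\,dz\,dz'\Big|\\
&\le\omega(\Lambda\rho)\Big(\kappa+\frac{2C_1A+1}\Lambda\Big)\le\Big(1-\frac\eta2\Big)\omega(\Lambda\rho).
\end{align*}
For $\kappa=0$ the left-hand side vanishes. Together with \eqref{h1} this proves \eqref{h3}.

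The function $h(\rho):=\rho^{-\al}\omega(\rho)$ thus satisfies $h(\rho)\le\theta h(\Lambda\rho)+CK^{\al/2}$ for $\rho\le\rho_0$, and $h(\rho)\le CK^{\al/2}$ for $\rho>\rho_0$. Iterating finitely many times, we obtain $h\le CK^{\al/2}$ on $(0,\infty)$. This is the spatial part of \eqref{hol}. Inserting it into \eqref{h1} and using the moment bound in \eqref{k1} gives $|c(x,t)-c(x,t-\sg)|\le C(K\sg)^{\al/2}$.
\end{proof}

We next pass from $c$ to $n$. Although $\na c$ is not controlled pointwise, Lemma~\ref{Lhol} controls its mean square with respect to the kernel, and this can be paired with \eqref{k2}.

\begin{lem}\label{Lplateau}
There are $\delta\in(0,1]$ and $K_0\ge1$ such that whenever $K_0\le K<\sup_{\Om\times(0,T)}n$, one can find $t_1\in(\delta/K,T)$ fulfilling
\begin{equation}\label{plat}
\Big|\Big\{n(\cdot,t_1-\sg)>\frac K2\Big\}\Big|\ge\frac\sg{2A}\qquad\text{for all }\sg\in\Big(0,\frac\delta K\Big].
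\end{equation}
\end{lem}

\begin{proof}
Let $K_0:=\max\{1,8r,2\|n_0\|_\infty\}$, and let $t_1$ be the first time at which $n(x_1,t_1)=K$ for some $x_1\in\bom$. We write $\vp:=\vp^{x_1,t_1}$ and $c_1:=c(x_1,t_1)$. In integrals containing $\vp(\cdot,s)$, the functions $n$ and $c$ are evaluated at time $t_1-s$.

Let $\sg\in(0,t_1)$ with $K\sg\le1$. As $2\al\le1$, we infer from \eqref{hol}, \eqref{k1} and Jensen's inequality that
\[
V(\sg):=\io(c-c_1)^2\vp(\cdot,\sg)\le C(K\sg)^\al .
\]
The function $(c-c_1)^2$ vanishes at $(x_1,t_1)$ and satisfies $\cL(c-c_1)^2=-2|\na c|^2+2(c-c_1)g(n,c)$. Hence \eqref{rep} and \eqref{g} yield
\[
2\int_0^\sg\io|\na c|^2\vp\le V(\sg)+CK\int_0^\sg\sqrt{V(s)}\,ds\le C(K\sg)^\al .
\]
We apply the Cauchy--Schwarz inequality and \eqref{k2} on each interval $(2^{-j-1}\sg,2^{-j}\sg)$ to obtain
\[
\int_0^\sg\io|\na c|\,|\na\vp|\le C\sum_{j\ge0}(2^{-j}K\sg)^{\frac\al2}\le C(K\sg)^{\frac\al2}.
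\]
Now we use \eqref{rep} for $w=n$ and integrate by parts. With some $C_1>0$, this gives
\begin{align*}
K&=\io n\vp(\cdot,\sg)+\chi\int_0^\sg\io n\na c\cdot\na\vp+\int_0^\sg\io f(n)\vp\\
&\le\io n\vp(\cdot,\sg)+C_1K(K\sg)^{\frac\al2}+r .
\end{align*}
Fix $\delta\in(0,1]$ with $C_1\delta^{\al/2}\le\frac18$. Then
\[
\io n(\cdot,t_1-\sg)\vp(\cdot,\sg)\ge\frac{3K}4\qquad\text{whenever $\sg\in(0,t_1)$ and $\sg\le\frac\delta K$.}
\]
If we had $t_1\le\delta/K$, the limit $\sg\nearrow t_1$ would give $\|n_0\|_\infty\ge\frac34K$, which is false. Finally, since $n\le K$ up to time $t_1$, the last display forces $\vp(\cdot,\sg)$ to have mass at least $\frac12$ on the set in \eqref{plat}. As $\vp(\cdot,\sg)\le A/\sg$, the claim follows.
\end{proof}

In the presence of damping it only remains to sum over all levels.

\begin{lem}\label{LbP}
If \eqref{P} holds, then $n\le C$ in $\Om\times(0,T)$.
\end{lem}

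\begin{proof}
Suppose that $K_0<K_1<\sup n$. For $\lambda\in[K_0/2,K_1/2]$, we take $K=2\lambda$ and integrate \eqref{plat} with respect to $\sg$. This shows that the subset $\{n>\lambda\}$ of $\Om\times(0,T)$ has measure at least $\delta^2/(16A\lambda^2)$. The function $\Psi(s):=s^2/\ln(s+\e)$ satisfies $\Psi'(s)\ge s/\ln(s+\e)$, so \eqref{mass} implies
\[
\frac m\mu\ge\int_0^T\io\Psi(n)=\int_0^\infty\Psi'(\lambda)\,|\{n>\lambda\}|\,d\lambda
\ge\frac{\delta^2}{16A}\int_{K_0/2}^{K_1/2}\frac{d\lambda}{\lambda\ln(\lambda+\e)} .
\]
The last integral diverges as $K_1\to\infty$, and so $K_1\le C$.
\end{proof}

In the next three lemmas we assume \eqref{C} and view the first equation in \eqref{ks} as a linear equation with the additional drift $b:=\chi\na c$. We have $b\cdot\nu=0$ on $\pO$, and by Schauder theory $b$ and $\na\cdot b$ are locally H\"older continuous in $\bom\times(0,T)$. The linear problems below are therefore classically solvable. The only quantitative information on $b$ that we need is the following.

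\begin{lem}\label{Lb}
Assume \eqref{C}. There is $B\ge1$ such that for each interval $J=(s_0,s_0+\tau)\subset(0,T)$ one can find a nonnegative $\beta\in L^1(\Om\times J)$ with
\[
|b|^2\le\frac B\tau+\beta\quad\text{in }\Om\times J\qquad\text{and}\qquad\int_J\io\beta\le B\tau .
\]
\end{lem}

\begin{proof}
Let $s_*:=\max\{s_0-\tau,0\}$ and $\bar c(\cdot,t):=\e^{(t-s_*)\Delta}c(\cdot,s_*)$. By \eqref{heat} we have $|\na\bar c|\le C\tau^{-1/2}$ in $\Om\times J$, both when $s_*>0$ and when $s_*=0$. The difference $w:=c-\bar c$ vanishes at time $s_*$, satisfies $|w|\le\|c_0\|_\infty$ and solves $w_t=\Delta w-\na\cdot(cu)-nc$. Therefore
\[
\frac12\ddt\io w^2+\io|\na w|^2=\io c\,u\cdot\na w-\io ncw\le\frac12\io|\na w|^2+\Big(\frac{N^2}2+m\Big)\|c_0\|_\infty^2 .
\]
Integration over $(s_*,s_0+\tau)$, an interval of length at most $2\tau$, shows that $\beta:=2\chi^2|\na w|^2$ is admissible.
\end{proof}

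Any probability density evolving under this drift is spread out for at least half of the time. The logarithmic functional used to see this goes back to \cite{Win15}.

\begin{lem}\label{Lspread}
Assume \eqref{C}. Let $J$ be an open interval of length $\tau$ with $\overline J\subset(0,T)$, and let $w\ge0$ be a classical solution of $\cL w=-\na\cdot(wb)$, $\partial_\nu w=0$ on $J$ with $\io w=1$. Then $\|w(\cdot,t)\|_2^2\le C/\tau$ for all $t$ in a subset of $J$ of measure at least $\tau/2$.
\end{lem}

\begin{proof}
For $z:=\ln(1+\tau w)$ we have $0\le z\le\tau w$ and $z^2\le\tau w$, so that $\|z\|_1\le\tau$ and $\|z\|_2^2\le\tau$. Using $(\frac{\tau w}{1+\tau w})^2\le\min\{1,\tau w\}$ and Lemma~\ref{Lb}, we obtain
\[
\ddt\io z=\io|\na z|^2-\io\frac{\tau w}{1+\tau w}\,b\cdot\na z\ge\frac12\io|\na z|^2-\frac B2-\frac12\io\beta .
\]
Hence $\int_J\|\na z\|_2^2\le2(1+B)\tau$, and so $\|\na z\|_2^2\le4(1+B)$ on at least half of $J$. We now use the inequality
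\[
\|z\|_k\le C\sqrt k\,\|z\|_{W^{1,2}(\Om)}^{1-\frac2k}\|z\|_2^{\frac2k},\qquad k\ge2,
\]
in which $C$ is independent of $k$ (\cite{Ogawa}, combined with an extension operator). At the times just selected it gives
\[
\tau^2\io w^2=\io(\e^z-1)^2\le\sum_{k\ge2}\frac{2^k}{k!}\|z\|_k^k\le\tau\sum_{k\ge2}\frac{C^kk^{k/2}}{k!}\le C\tau .\qedhere
\]
\end{proof}

A duality argument turns this statement about many times into uniform integrability at every time.

\begin{lem}\label{Lui}
Assume \eqref{C}. For each $\eps\in(0,1)$ there is $a=a(\eps)>0$ such that
\[
\io n(\cdot,t_2)\psi_0\le(m+1)\eps
\]
for all $t_2\in(0,T)$ and all $\psi_0\in C^0(\bom;[0,1])$ with $\io\psi_0^2\le a$.
\end{lem}

\begin{proof}
Let $\io\psi_0^2\le a$, where $a$ will be fixed at the end, and let $\psi$ solve the backward problem
\[
-\psi_t=\Delta\psi+(u+b)\cdot\na\psi\quad\text{in }\Om\times(0,t_2),\qquad\partial_\nu\psi=0,\qquad\psi(\cdot,t_2)=\psi_0 .
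\]
Then $0\le\psi\le1$, and $\|\psi(\cdot,t)\|_\infty$ is nondecreasing in $t$. Moreover, $\io w\psi$ is constant in time for every solution of $\cL w=-\na\cdot(wb)$, $\partial_\nu w=0$, and in particular for $w=n$. Since
\[
\ddt\io\psi^2=2\io|\na\psi|^2-2\io\psi\,b\cdot\na\psi\ge-\io\psi^2|b|^2,
\]
Lemma~\ref{Lb} with $J=(t,t_2)$ and Gronwall's lemma give
\begin{equation}\label{u1}
\io\psi^2(\cdot,t)\le C_1(a+t_2-t)\qquad\text{for all }t\in(0,t_2),\qquad\text{where }C_1:=B\e^B .
\end{equation}

{\em Step 1.} We show that there are $\gamma\in(0,1)$ and $\tau_0>0$, depending on $\eps$ but not on $a$, with the following property. If $a\le\tau\le\tau_0$, $2\tau<t_2$ and $M:=\|\psi(\cdot,t_2-\tau)\|_\infty\ge\eps$, then
\begin{equation}\label{u2}
\|\psi(\cdot,t_2-2\tau)\|_\infty\le\Big(1-\frac\gamma2\Big)M .
\end{equation}
Let $\gamma$ be so small that $\ell:=\ln\frac{1+\gamma}\gamma\ge4$. Constants $C_\eps$ may depend on $\eps$, but not on $\gamma$, $\tau$ or $a$. On $J:=(t_2-2\tau,t_2-\tau)$ we put
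\[
y:=\frac\psi{(1+\gamma)M}\in[0,1)\qquad\text{and}\qquad v:=-\ln(1-y)\in[0,\ell].
\]
By \eqref{u1}, $\io y^2\le C_\eps\tau$ on $\overline J$. We have $0\le v-y\le(1+\ell)y^2$ and
\[
\ddt\io(v-y)=\io|\na v|^2-\io y\,b\cdot\na v\ge\frac12\io|\na v|^2-\frac12\io y^2|b|^2 ,
\]
so that by Lemma~\ref{Lb},
\begin{equation}\label{u3}
\int_J\io|\na v|^2\le C_\eps\ell\tau .
\end{equation}
On $E(t):=\{\psi(\cdot,t)>(1-\gamma)M\}$ we have $v>\ell-\ln2$ and hence $v-1\ge\ell/2$. Also $|\{v>1\}|\le4\io y^2\le C_\eps\tau$. The embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$, applied to $(v-1)_+$, therefore shows that
\[
\frac{\ell^2}4|E(t)|\le C\Big(\int_{\{v>1\}}\big(|\na v|+\ell\big)\Big)^2\le C_\eps\tau\Big(\io|\na v|^2+\ell^2\tau\Big).
\]
In view of \eqref{u3}, this implies
\begin{equation}\label{u4}
\int_J|E(t)|\,dt\le C_\eps\tau^2\Big(\frac1\ell+\tau\Big).
\end{equation}
Now let $w$ be as in Lemma~\ref{Lspread}, starting at time $t_2-2\tau$ from an arbitrary probability density $w_0\in C_0^\infty(\Om)$. By that lemma and \eqref{u4}, there is $t\in J$ with
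\[
\Big(\int_{E(t)}w(\cdot,t)\Big)^2\le\|w(\cdot,t)\|_2^2\,|E(t)|\le C_\eps\Big(\frac1\ell+\tau\Big).
\]
We fix $\gamma$ and $\tau_0$ so small that the right-hand side is at most $\frac14$. Then
\[
\io w_0\,\psi(\cdot,t_2-2\tau)=\io w(\cdot,t)\psi(\cdot,t)\le(1-\gamma)M+\gamma M\int_{E(t)}w(\cdot,t)\le\Big(1-\frac\gamma2\Big)M .
\]
As $w_0$ was arbitrary, \eqref{u2} follows.

{\em Step 2.} Choose $k\in\mathbb N$ with $(1-\frac\gamma2)^k<\eps$, and then $a>0$ with
\[
2^ka\le\tau_0\qquad\text{and}\qquad C_1(1+2^k)a\|n_0\|_2^2\le\eps^2 .
\]
If $t_2>2^ka$, we apply Step~1 with $\tau=a,2a,\dots,2^{k-1}a$, stopping if the supremum of $\psi$ falls below $\eps$. This gives $\|\psi(\cdot,t_2-2^ka)\|_\infty<\eps$, and hence $\io n\psi\le m\eps$. If $t_2\le2^ka$, then \eqref{u1} yields
\[
\io n(\cdot,t_2)\psi_0\le\limsup_{t\searrow0}\|n(\cdot,t)\|_2\|\psi(\cdot,t)\|_2\le\eps .\qedhere
\]
\end{proof}

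\begin{proof}[Proof of Theorem~\ref{T1}]
Case \eqref{P} is Lemma~\ref{LbP}. In case \eqref{C}, fix $\eps\in(0,1)$ with $(m+1)\eps<\delta/(4A)$ and take $a$ from Lemma~\ref{Lui}. Suppose that $K_0\le K<\sup n$. With $t_1$ from Lemma~\ref{Lplateau}, put $t_2:=t_1-\delta/K$ and $\psi_0:=\min\{1,2n(\cdot,t_2)/K\}$. Then \eqref{plat} and \eqref{mass} give
\[
\io n(\cdot,t_2)\psi_0\ge\frac K2\cdot\frac\delta{2AK}=\frac\delta{4A}\qquad\text{and}\qquad\io\psi_0^2\le\frac{2m}K .
\]
By Lemma~\ref{Lui} this requires $2m/K>a$. Hence $\sup n\le\max\{K_0,2m/a\}$.
\end{proof}

\section{The inviscid problem \eqref{kse}. Proofs of Theorems~\ref{T2} and \ref{T3}}

We first construct a maximal solution which can only cease to exist if $n$ becomes unbounded. For the fluid we rely on the following theorem of Kato \cite{Kato}. Let $u_0$ be as in \eqref{init}, and let the force be continuous on $\bom\times[0,T]$ together with its spatial gradient, and bounded in $C^{1+\vartheta}(\bom;\R^2)$ uniformly in $t$. Then the forced Euler equations with $u\cdot\nu=0$ on $\pO$ have a unique solution $u\in C^1(\bom\times[0,T];\R^2)$, with pressure in $C^{1,0}(\bom\times[0,T])$.

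\begin{lem}\label{Lloc}
Assume \eqref{init} and either \eqref{P} or \eqref{C}. Then there are $\tm\in(0,\infty]$ and a classical solution of \eqref{kse} on $[0,\tm)$ with $n,c\ge0$ and the regularity in \eqref{reg}. It is unique up to the normalization of $P$, and
\begin{equation}\label{ext}
\text{if }\tm<\infty,\quad\text{then}\quad\limsup_{t\nearrow\tm}\|n(\cdot,t)\|_\infty=\infty .
\end{equation}
\end{lem}

\begin{proof}
{\em Uniqueness.} Let $(\bar n,\bar c,\bar u)$ be the difference of two solutions on a compact time interval, and put $Y:=\|\bar n\|_2^2+\|\bar c\|_2^2+\|\bar u\|_2^2$. Both solutions have bounded gradients, so testing gives
\[
\ddt\|\bar n\|_2^2\le C\|\na\bar c\|_2^2+CY,\qquad\ddt\|\bar c\|_2^2+\|\na\bar c\|_2^2\le CY,\qquad\ddt\|\bar u\|_2^2\le CY .
\]
Gronwall's lemma, applied to a suitable linear combination, shows that $Y\equiv0$.

{\em A truncated problem.} Fix $T>0$ and $k>\|n_0\|_\infty$. Choose $F\in C_0^\infty(\R)$ with $F(s)=s$ for $|s|\le k$ and $0\le sF(s)\le s^2$ for all $s$. Let $Q:=\Om\times(0,T)$ and $q>4/(1-\vartheta)$. Then $W_q^{2,1}(Q)$ is compactly embedded into $X:=C^0([0,T];C^{1+\vartheta}(\bom))$. Given $\tilde n\in X$, let $u$ be Kato's solution with force $F(\tilde n)\na\Phi$. We then solve the linear problems
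\[
\cL c=g(F(\tilde n),c),\qquad\cL n=-\chi\na\cdot(F(\tilde n)\na c)+f(F(\tilde n)_+)
\]
with the initial and boundary data from \eqref{kse}, and set $\mathcal T\tilde n:=n$. Constants in the rest of this proof may depend on $k$ and $T$. As $F$ is bounded, the comparison principle and testing by $c$ and $n$ show that
\begin{equation}\label{l1}
\|c\|_{L^\infty(Q)}+\|\na c\|_{L^2(Q)}+\sup_{t\in(0,T)}\|n(\cdot,t)\|_2+\|\na n\|_{L^2(Q)}\le C
\end{equation}
with $C$ independent of $\tilde n$.

Suppose that $\|\na\tilde n\|_{L^2(Q)}\le R$. The vorticity is transported by the measure-preserving flow of $u$, with a source bounded by $C|\na\tilde n|$. Together with the energy identity and the estimate $\|u\|_{W^{1,2}(\Om)}\le C(\|\operatorname{curl}u\|_2+\|u\|_2)$, this bounds $u$ in $L^\infty((0,T);W^{1,2}(\Om))$ by some $C(R)$. By Ehrling's lemma, for each $\eps>0$ we thus have
\[
\|u\cdot\na\phi\|_q\le\|u\|_{2q}\|\na\phi\|_{2q}\le\eps\|\phi\|_{W^{2,q}(\Om)}+C(\eps,R)\|\phi\|_2\qquad\text{for all }\phi\in W^{2,q}(\Om).
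\]
Maximal $L^q$ regularity for the Neumann heat equation (\cite{LSU}) and \eqref{l1} now give $\|c\|_{W_q^{2,1}(Q)}\le C(R)$. In particular $\na c$ is bounded, and the same argument yields
\begin{equation}\label{l2}
\|n\|_{W_q^{2,1}(Q)}\le C(R)\big(1+\|\na\tilde n\|_{L^q(Q)}\big).
\end{equation}
Hence $\mathcal T$ maps bounded subsets of $X$ into relatively compact ones. It is also continuous. Indeed, if $\tilde n_j\to\tilde n$ in $X$, then $u_j\to u$ in $C^0([0,T];L^2(\Om))$ by the energy estimate for $u_j-u$. Every weak limit point of $(n_j,c_j)$ in $W_q^{2,1}(Q)$ therefore solves the uniquely solvable linear problems associated with $\tilde n$.

If $\tilde n=\lambda\mathcal T\tilde n$ with $\lambda\in[0,1]$, then \eqref{l1} provides a fixed $R$, and the last term in \eqref{l2} can be absorbed by interpolation. By Schaefer's theorem, $\mathcal T$ has a fixed point $n$. Testing by its negative part and using $|F(s)|\le|s|$ and $f(0)\ge0$, we see that $n\ge0$, and then $c\ge0$ by comparison. Schauder theory shows that first $c$ and then $n$ belong to $C^{2+\vartheta,1+\vartheta/2}(\overline Q)$.

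{\em Conclusion.} The functions just constructed solve \eqref{kse} for as long as $n\le k$. By uniqueness there is a maximal solution. If $\tm$ were finite and $n\le k-1$ on $[0,\tm)$ for some $k$, then the truncated problem with $T=\tm+1$ would extend this solution beyond $\tm$. This proves \eqref{ext}.
\end{proof}

The energy identity $\frac12\ddt\io|u|^2=\io n\,u\cdot\na\Phi$ implies
\begin{equation}\label{en}
\|u(\cdot,t)\|_2\le\|u_0\|_2+\|\na\Phi\|_\infty\int_0^t\|n(\cdot,s)\|_2\,ds .
\end{equation}
The next two lemmas bound the last integral. In both, $(n,c)$ is a solution of \eqref{ks} as in Theorem~\ref{T1} with finite $T$, but $u$ is only assumed to satisfy \eqref{u}. The constants are independent of $u$.

Under \eqref{P}, the damping falls short of controlling $\io n^2$ by a logarithm, which we replace by the logarithm of a higher norm of $n$. The device of letting a stronger norm of the force enter a fluid estimate only logarithmically is used for the Navier--Stokes equations in \cite[Lemma~2.5]{FW}. Here that logarithm is controlled by combining an estimate for $\na\ln(n+\e)$ with the Moser--Trudinger inequality, as in \cite{Win20}.

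\begin{lem}\label{LP}
If \eqref{P} holds, then $\int_0^T\|n(\cdot,t)\|_2\,dt\le C$.
\end{lem}

\begin{proof}
Put $z:=\ln(n+\e)$ and $D(t):=\io n^2/z$. From \eqref{mass} and $z^2\le n+\e$ we obtain $\int_0^TD\le m/\mu$ and $\|z\|_2\le C$. Testing the second equation in \eqref{ks} by $c$ gives
\[
\frac12\ddt\io c^2+\|c\|_{W^{1,2}(\Om)}^2=\io nc\le D^{\frac12}\|z\|_2^{\frac12}\|c\|_4\le\frac12\|c\|_{W^{1,2}(\Om)}^2+CD,
\]
and so $\int_0^T\io|\na c|^2\le C$. Next,
\begin{align*}
\ddt\io z&=\io|\na z|^2-\chi\io\frac n{n+\e}\na z\cdot\na c+\io\frac{f(n)}{n+\e}\\
&\ge\frac12\io|\na z|^2-\frac{\chi^2}2\io|\na c|^2-\io\big(r-f(n)\big).
\end{align*}
By \eqref{mass}, this yields $\int_0^T\io|\na z|^2\le C$.

For fixed $t$ let $R:=\io(n+\e)^3=\io\e^{3z}$. Splitting $\Om$ according to whether $n\le R$ or $n>R$, we find that
\[
\io n^2\le D\ln(R+\e)+\frac1R\io n^3\le D\ln(R+\e)+1 .
\]
The Moser--Trudinger inequality states that $\io\e^{|\phi|}\le C\exp(C\|\na\phi\|_2^2+C\|\phi\|_1)$ for all $\phi\in W^{1,2}(\Om)$ (\cite{NSY}). Thus $\ln(R+\e)\le C(1+\|\na z\|_2^2)$, and by Young's inequality
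\[
\|n\|_2\le C\big(1+D+\|\na z\|_2^2\big).
\]
The integral of the right-hand side over $(0,T)$ has just been bounded.
\end{proof}

Under \eqref{C} we use a functional $\io n^pG(c)$. For $p>1$ this approach is due to Tao \cite{Tao}, and trigonometric weights appear in \cite{BK}; coupled quantities with $p<1$ are used in \cite{LW} for logarithmic sensitivities. With $p>1$, the computation below would require $|\chi|\|c_0\|_\infty<\pi$. Since only the integral in \eqref{en} has to be bounded, we can allow any $p>\frac12$.

\begin{lem}\label{LC}
If \eqref{C} and \eqref{thr} hold, then $\int_0^T\|n(\cdot,t)\|_2\,dt\le C$.
\end{lem}

\begin{proof}
We may assume $n_0\not\equiv0$, so that $n>0$ for $t>0$. By \eqref{thr} there are $p\in(\frac12,1)$ and $\kappa>0$ with
\[
\kappa^2>\frac{p\chi^2}4\qquad\text{and}\qquad\kappa\|c_0\|_\infty<\frac\pi2 .
\]
The function $G(s):=\cos^{1-p}(\kappa s)$ is smooth, positive and nonincreasing on $[0,\|c_0\|_\infty]$, which contains the range of $c$. Its logarithmic derivative $h(s):=-(1-p)\kappa\tan(\kappa s)$ satisfies $-h'-\frac{h^2}{1-p}=(1-p)\kappa^2$. The transport terms cancel in the evolution of $\io n^pG(c)$. Writing $Z:=\na n/n$ and evaluating $G$ and $h$ at $c$, we obtain
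\begin{align*}
\ddt\io n^pG+\io n^{p+1}c\,G'
&=\io n^pG\,\Big\{p(1-p)|Z|^2-p\big(\chi(1-p)+2h\big)Z\cdot\na c\\
&\hspace{28mm}+\big(\chi ph-h'-h^2\big)|\na c|^2\Big\}\\
&=p(1-p)\io n^pG\,\Big|Z-\Big(\frac\chi2+\frac h{1-p}\Big)\na c\Big|^2\\
&\qquad+(1-p)\Big(\kappa^2-\frac{p\chi^2}4\Big)\io n^pG\,|\na c|^2 .
\end{align*}
Here $G'\le0$, and $0\le\io n^pG\le C$ by \eqref{mass}. Both terms on the right therefore have bounded integrals over $(0,T)$. Since $h$ is bounded and $G$ is bounded away from zero, it follows that $\int_0^T\io|\na n^{p/2}|^2\le C$.

Let $q:=2p/(2p-1)$, so that $\frac12=1-p+\frac pq$. The H\"older and Sobolev inequalities give
\[
\|n\|_2\le\|n\|_1^{1-p}\|n\|_q^p\le m^{1-p}\|n^{\frac p2}\|_{\frac{2q}p}^2\le C\Big(1+\io|\na n^{\frac p2}|^2\Big),
\]
and the claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take the solution from Lemma~\ref{Lloc} and suppose that $\tm<\infty$. Lemma~\ref{LP} and \eqref{en} yield \eqref{N} with $T=\tm$. By Theorem~\ref{T1}, $n$ is then bounded, contrary to \eqref{ext}.
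\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Existence and uniqueness are contained in Lemma~\ref{Lloc}, and (i) follows from \eqref{ext} and Theorem~\ref{T1}. Under \eqref{thr}, Lemma~\ref{LC} and \eqref{en} bound $\|u(\cdot,t)\|_2$ on $(0,\tm)$ if $\tm$ is finite, so that (i) implies (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The viscous term contributes $-\eps\io|\na u|^2\le0$ to the energy identity, so \eqref{en} remains valid. Lemma~\ref{LP} or Lemma~\ref{LC} thus provides \eqref{N} with $N$ independent of $\eps$, and Theorem~\ref{T1} applies.
\end{proof}

\end{document}
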